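\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Pf}{P_{\mathsf{flat}}}
\newcommand{\NT}{N_{\mathsf{Tuk}}}
\newcommand{\NG}{N_{\mathsf{geo}}}

\title{Optimal Supports for the Distribution of the Median\\ on Uncertain Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose each of $n$ points in $\R^d$ has $k$ possible locations. An $\eps$-support is a set that approximates every possible median, up to $\eps$ times the average distance from that median to its data. Buchin, Phillips and Tang built $\eps$-supports of size $O(k^d/\eps^d)$ for the Tukey median and the geometric median in fixed dimension. We show that the optimal size is $\Theta(k/\eps^d)$, and attain it in near-linear time. We then determine how the size depends on the dimension. For the Tukey median it is $k((1+o(1))/\eps)^d$ as $d\to\infty$. For the geometric median we give bounds for all $k$ and $d$ that match up to a constant factor in $\eps$; in high dimensions the size is $k^{\Theta(1/\eps^2)}$. Finally, in $\R^1$ we reduce the time for assigning exact probabilities to the support from quadratic to near-linear.
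\end{abstract}

\section{Introduction}

Repeated measurements of one object seldom agree. A simple way to retain this disagreement is to describe each of $n$ objects by $k$ possible locations. An estimator such as the median then has up to $k^n$ possible values, one for each way of resolving the uncertainty, and one would like a summary of these values whose size does not depend on $n$.

Buchin, Phillips and Tang~\cite{BPT} proposed the \emph{$\eps$-support} as such a summary. It is a set that comes close to every possible median, with error measured relative to the spread of the data producing that median. On the line they found the optimal size, $\Theta(k/\eps)$. In $\R^d$ they took products of one-dimensional supports. This gives size $O((2d(d+1)(d+2)^2k/\eps)^d)$ for the Tukey median and, for fixed $d$, size $O(k^d/\eps^d)$ for the geometric median. We know of no later improvement of these bounds, and of no lower bound beyond the one-dimensional one.

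\paragraph{Our Results.}
Let $\NT(k,d,\eps)$ and $\NG(k,d,\eps)$ be the worst-case sizes of a smallest $\eps$-support for the two medians, where $k\ge2$ and $\eps\in(0,1]$. For every fixed $d$ we show that both are
\[
\Theta(k/\eps^d),
\]
and we build a support of this size in $O(nk\log(nk)+k/\eps^d)$ time (Theorem~\ref{thm:fixed} and Corollary~\ref{cor:main}).

When $d$ is allowed to grow, the two medians behave differently. For the Tukey median we prove (Theorems~\ref{thm:tuk-up} and~\ref{thm:tuk-low})
\[
e^{-O(d^{3/4}\log 2d)}\cdot\frac{k}{\eps^d}\;\le\;\NT(k,d,\eps)\;\le\;O(d^6)\cdot\frac{k}{\eps^d}.
\]
So $\NT=k((1+o(1))/\eps)^d$ as $d\to\infty$, uniformly in $k$ and $\eps$. For the geometric median, put $L=\min\{d,\log k\}$. We prove that for absolute constants $c,C,\eps_0>0$ and all $\eps\le\eps_0$ (Theorems~\ref{thm:geo-up} and~\ref{thm:geo-low})
\[
k\Big(1+\frac{cL}{\eps^2d}\Big)^{d/2}\;\le\;\NG(k,d,\eps)\;\le\;k\Big(1+\frac{CL}{\eps^2d}\Big)^{d/2}.
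\]
In particular, $k^{O(1/\eps^2)}$ points suffice for the geometric median in every dimension. The upper bounds hold for all $n$, all $\eps\le1$ and all inputs, and they cover every median when there are ties. The lower bounds use only point sets with a unique median, so they hold under any tie-breaking rule.

Last, we compute the exact weights of a support in $\R^1$ in near-linear time (Theorem~\ref{thm:weights}). The bound in~\cite{BPT}, in the same model of computation, is $O(n^2k)$.

\subsection{Model and Notation}

We follow the notation of~\cite{BPT}. The input is $\cP=\{P_1,\dots,P_n\}$, where the \emph{uncertain point} $P_i$ is a multiset of $k$ locations in $\R^d$. The multiset of all $nk$ locations is $\Pf$, and points are always counted with multiplicity. A \emph{traversal} $Q\Subset\cP$ consists of one location $q_i$ from each $P_i$. Let $\cost(x,Q)=\frac1n\sum_i\|x-q_i\|$. A \emph{geometric median} of $Q$ is a minimizer of $\cost(\cdot,Q)$. The \emph{depth} of $x$ is the least number of points of $Q$ in a closed halfspace containing $x$, and a \emph{Tukey median} is a point of maximum depth. By the centerpoint theorem, that depth is at least $n/(d+1)$.

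For either kind of median, $T\subset\R^d$ is an \emph{$\eps$-support} if for every $Q\Subset\cP$ and every median $p$ of $Q$, some $x\in T$ satisfies $\|x-p\|\le\eps\,\cost(p,Q)$. The quantities $\NT$ and $\NG$ are the suprema, over $n$ and $\cP$, of the minimum size of $T$.

Throughout, $k\ge2$, $\eps\in(0,1]$, and $\log$ has base $2$. From now on hidden constants are absolute, except in $O_d$, $\Omega_d$ and $\Theta_d$. Balls $B(x,\rho)$ are closed and may have radius $0$. For $\eta\in(0,1]$, let $\nu_d(\eta)$ be the least number of balls of radius $\eta$ that cover the unit ball of $\R^d$. We use the bounds
\begin{equation}\label{eq:cover}
\nu_d(\eta)\le(3/\eta)^d\qquad\text{and}\qquad\nu_d(\eta)=O(d^{5/2}\eta^{-d}).
\end{equation}
The first is the usual volume bound. The second is a theorem of Rogers~\cite{Rog} for $d\ge9$, and follows from the first for $d<9$.

Both lower bounds use the following \emph{copying} step. Suppose an instance with $k'\le k$ locations per point has medians that require $M$ support points. Replace each $P_i$ by the union of $\lfloor k/k'\rfloor$ translates of itself, with the same translation vectors for all $i$, and repeat locations to reach $k$. If the translates are far enough apart, no support point serves two copies of the original instance. So at least $kM/(2k')$ points are required.

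\subsection{Related Work on Candidate Centers}

Apart from~\cite{BPT}, the closest results concern candidate centers for clustering, such as the centroid sets of Matou\v{s}ek~\cite{Mat} and the collections of Shenmaier~\cite{She}. These serve all subsets of the input, and their size grows with $n$. Har-Peled and Kumar~\cite{HK} used the quorum clustering of Carmi et al.~\cite{CDHKS} to approximate $m$th nearest neighbor distances among $N$ points in space proportional to $N/m$. We start from the same clustering. We also use the familiar device of placing grids around well-separated pairs~\cite{CK,She}, and hierarchies of nets as in~\cite{HM}.

In high dimensions, Kumar, Sabharwal and Sen~\cite{KSS} obtain candidate centers from small samples. Their guarantee is on the cost, and a point of nearly optimal cost can be far from every median. Approximating a mean by the average of a small sample is Maurey's empirical method~\cite{Pis}; see also~\cite{IKI}. Trade-offs between accuracy and the number of candidates have been studied for list-decodable mean estimation, under distributional assumptions~\cite{DKPT,CCKL}. We apply Maurey's method to a truncated form of Weiszfeld's expression of the geometric median as a weighted mean~\cite{Wei}.

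\section{Building an $\eps$-Support in Fixed Dimension}\label{sec:fixed}

A median of cost $r$ has at least $n/2$ locations within distance $2r$. So the medians of cost about $r$ can be covered by $O(k)$ balls of radius $O(r)$. The difficulty is that the number of relevant scales $r$ is not bounded in advance. We control the scales through the robustness of the median.

For $\beta\in(0,1/4]$, call a point $p$ \emph{$\beta$-anchored} in $Q$ if $\|p-x\|\le3\rho$ for every ball $B(x,\rho)$ that contains more than $(1-\beta)n$ points of $Q$. The next lemma is the standard breakdown argument; compare~\cite{LR}.

\begin{lemma}\label{lem:anchor}
Every geometric median is $\frac14$-anchored. Every geometric or Tukey median in $\R^d$ is $\frac1{4d}$-anchored.
\end{lemma}

\begin{proof}
Suppose $D=\|p-x\|>3\rho$. If $B(x,\rho)$ contains more than $3n/4$ points of $Q$, then
\[
\cost(p,Q)-\cost(x,Q)\ge\tfrac34(D-2\rho)-\tfrac14D>0,
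\]
so $p$ is not a geometric median. Also, some closed halfspace contains $p$ and misses the ball. If the ball contains more than $(1-\frac1{4d})n$ points, then $p$ has depth less than $\frac n{4d}\le\frac n{d+1}$, so it is not a Tukey median either.
\end{proof}

\paragraph{Groups and the skeleton.}
Fix $\beta$ and let $m=\lceil\beta n/2\rceil$. While at least $m$ points of $\Pf$ remain, remove a \emph{group} of $m$ of them. The group must fit in a ball whose radius is at most twice that of the smallest ball containing $m$ remaining points. This produces at most $2k/\beta$ groups, with the following property.
\begin{itemize}
\item[$(*)$] In any ball of radius $R$, all but at most $m-1$ points of $\Pf$ belong to groups of diameter at most $4R$.
\end{itemize}
Indeed, as long as $m$ points remain in the ball, the process continues and the next group has diameter at most $4R$. Note that $m-1<\beta n/2$.

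From each group choose any point $g$, and a point $g'$ of the group farthest from $g$. The chosen points form the \emph{skeleton} $S$, and $|S|\le4k/\beta$.

\begin{lemma}\label{lem:skeleton}
Let $p$ be $\beta$-anchored in $Q\Subset\cP$, and let $r=\cost(p,Q)$. Then $B(p,10r)$ contains a point of $S$. Moreover, for every $s\in B(p,10r)$ there is $s'\in S$ with
\[
\|p-s\|\le9\|s-s'\|\qquad\text{and}\qquad\|s-s'\|\le20r/\beta .
\]
\end{lemma}

\begin{proof}
By Markov's inequality, $B(p,2r)$ contains at least $n/2>m-1$ points of $Q$. By $(*)$ it meets a group of diameter at most $8r$, which proves the first claim.

Let $R=2r/\beta$. At most $\beta n/2$ points of $Q$ lie outside $B(p,R)$. Consider the groups that meet this ball and have diameter at most $4R$. They lie in $B(p,5R)$, and by $(*)$ they contain more than $(1-\beta)n$ points of $Q$. Among the skeleton points chosen from these groups, let $s'$ be farthest from $s$, and put $\Delta=\|s-s'\|$. Then $\Delta\le5R+10r\le20r/\beta$. If $x$ belongs to one of these groups, with chosen points $g,g'$, then
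\[
\|x-s\|\le\|g'-g\|+\|g-s\|\le3\Delta .
\]
So $B(s,3\Delta)$ contains more than $(1-\beta)n$ points of $Q$. As $p$ is anchored, $\|p-s\|\le9\Delta$.
\end{proof}

\begin{theorem}\label{thm:fixed}
For any $n$ uncertain points in $\R^d$ with $k$ locations each, a set $T$ of size $O_d(k/\eps^d)$ that is an $\eps$-support for both the Tukey and the geometric median can be built in $O_d(nk\log(nk)+k/\eps^d)$ time.
\end{theorem}

\begin{proof}
Take $\beta=1/(4d)$. Groups as specified above can be computed in $O_d(nk\log(nk))$ time~\cite[Section 2]{HK}. (If $m$ does not divide $nk$, add fewer than $m$ distant dummy points and discard the last group.) This gives $S$.

A well-separated pair decomposition~\cite{CK} yields, in $O_d(|S|\log|S|)$ time, $O_d(|S|)$ ordered pairs $(x,y)$ of distinct points with the following property: for all distinct $s,s'\in S$, some pair has both $\|s-x\|$ and $\|s'-y\|$ at most $\|s-s'\|/4$. For each pair, take a cubic grid of side $\eps\|x-y\|/(120d^{3/2})$, and put its points in $B(x,20\|x-y\|)$ into $T$. Also put $S$ into $T$. The bounds on size and time follow.

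Let $p$ be a median of cost $r$, and take $s,s'\in S$ from Lemma~\ref{lem:skeleton}. If $s=s'$, then $p=s\in T$. Otherwise the corresponding pair has $\frac12\|s-s'\|\le\|x-y\|\le\frac32\|s-s'\|$. Hence $\|p-x\|\le19\|x-y\|$ and $\|x-y\|\le120dr$. So the grid point nearest to $p$ is in $T$, and it is within $\eps r$ of $p$.
\end{proof}

\section{The Size of an $\eps$-Support for the Tukey Median}

The constant in Theorem~\ref{thm:fixed} is $d^{O(d)}$. We first reduce it to a polynomial, and then show that for the Tukey median no further exponential saving is possible.

\subsection{An Upper Bound}

A constant factor lost in a radius costs an exponential factor in the size. We therefore need to place each median of cost $r$ in a ball of radius $(1+O(1/d))r$, taken from a small family. The next two lemmas provide the centers and the radii. We keep $\beta$, $m$, the groups and $S$ from Section~\ref{sec:fixed}.

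\begin{lemma}\label{lem:pierce}
There is a set $X\supseteq S$ of size $O(\frac{kd}{\beta}\log\frac1\beta)$ such that, whenever $B(p,R)$ contains at least $m$ points of $\Pf$, the ball $B(p,(1+\beta)R)$ meets $X$.
\end{lemma}

\begin{proof}
Let $H=(48/\beta^2)^d$. For each group of diameter $\Delta>0$, with chosen point $g$, cover $B(g,2\Delta/\beta)$ by at most $H$ balls of radius $\beta\Delta/8$. For the center $y$ of each such ball, let $K_y$ consist of $m$ points of $\Pf$ nearest to $y$. Sample each point of $\Pf$ independently with probability $\min\{1,(\ln H)/m\}$, and then add one point from each $K_y$ that was missed. Each $K_y$ is missed with probability at most $1/H$, so the expected number of points is at most $(2k/\beta)(1+\ln H)$. Fix an outcome of at most this size, and add $S$ to obtain $X$.

Suppose $B(p,R)$ contains at least $m$ points. By $(*)$ it meets a group of diameter $\Delta\le4R$, so $\|p-g\|\le R+\Delta$. If $\Delta\le\beta R$, then $g$ is the required point. Otherwise $\Delta>0$ and $\|p-g\|\le2\Delta/\beta$, so some center $y$ has $\|p-y\|\le\beta\Delta/8\le\beta R/2$. Then $K_y\subset B(y,R+\beta R/2)\subset B(p,(1+\beta)R)$, and $K_y$ meets $X$.
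\end{proof}

\begin{lemma}\label{lem:scales}
For every finite set $X\subset\R^d$ and integer $A\ge2$, there is a family of $O(|X|A\log A)$ balls with the following property. If $s,s'\in X$, $\rho>0$ and $\rho/A\le\|s-s'\|\le A\rho$, then $B(s,\rho)$ lies in a ball of the family of radius at most $(1+1/A)\rho$.
\end{lemma}

\begin{proof}
For integers $\ell$ such that $2^\ell$ is less than the minimum distance in $X$, let $X_\ell=X$. For larger $\ell$, let $X_\ell$ be a maximal subset of $X_{\ell-1}$ with pairwise distances greater than $2^\ell$. Every point of $X$ is within $2^{\ell+1}$ of $X_\ell$. Call $(x,\ell)$ \emph{crowded} if $x\in X_\ell$ and another point of $X_\ell$, called a witness, is within $32A^22^\ell$ of $x$. The family consists of the balls $B(x,j2^\ell)$ with $(x,\ell)$ crowded and $j=1,\dots,16A+2$.

To count them, let $h=\lceil\log(64A^2)\rceil$. If $(x,\ell)$ is crowded and $x\in X_{\ell+h}$, then its witness is not in $X_{\ell+h}$. No two such points $x$ share a witness. So level $\ell$ has at most $2|X_\ell\setminus X_{\ell+h}|$ crowded pairs. A point lies in $X_\ell\setminus X_{\ell+h}$ for at most $h$ values of $\ell$, so there are at most $2h|X|$ crowded pairs in total.

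Given $s,s',\rho$, choose $\ell$ with $8A\le\rho/2^\ell<16A$. Take $x,x'\in X_\ell$ within $2^{\ell+1}\le\rho/(4A)$ of $s,s'$, respectively. Then $x\ne x'$ and $\|x-x'\|\le2A\rho<32A^22^\ell$, so $(x,\ell)$ is crowded. The ball with $j=\lceil\rho/2^\ell\rceil+2$ contains $B(s,\rho)$, and its radius is at most $\rho+3\cdot2^\ell\le(1+1/A)\rho$.
\end{proof}

\begin{theorem}\label{thm:tuk-up}
Any $n$ uncertain points in $\R^d$ with $k$ locations each have an $\eps$-support of size $O(d^6k/\eps^d)$ for the Tukey median. The same set is an $\eps$-support for the geometric median.
\end{theorem}

\begin{proof}
Let $\beta=1/(4d)$ and $A=80d$. Take $X$ from Lemma~\ref{lem:pierce} and apply Lemma~\ref{lem:scales} to it. This gives a family of $O(kd^3\log^2 2d)$ balls.

Let $p$ be a median of $Q$, of cost $r$. By Markov's inequality, $B(p,(1+\beta)r)$ contains at least $\beta n/(1+\beta)\ge\beta n/2$ points of $Q$, and hence at least $m$. So some $s\in X$ has $\|p-s\|\le(1+\beta)^2r$. Lemma~\ref{lem:skeleton} gives $s'\in X$ such that $\Delta=\|s-s'\|$ satisfies $\|p-s\|\le9\Delta$ and $\Delta\le Ar$. Put $\rho=\min\{(1+\beta)^2r,9\Delta\}$, so that $p\in B(s,\rho)$. If $\rho=0$, then $p\in X$. Otherwise $\rho/A\le\Delta\le A\rho$, so $p$ lies in a ball of the family of radius at most $(1+\beta)^3r$.

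Cover each ball of the family by balls whose radius is $\eps/(1+\beta)^3$ times its own. Their centers, together with $X$, form an $\eps$-support. Since $(1+\beta)^{3d}\le e$, the second bound in~\eqref{eq:cover} shows that $O(d^{5/2}\eps^{-d})$ centers per ball suffice. The total is $O(kd^{11/2}\eps^{-d}\log^2 2d)=O(d^6k/\eps^d)$.
\end{proof}

\subsection{A Lower Bound}

We build a point set whose depth attains its maximum on a region with nearly the volume of the unit ball. A small simplex in $o(d)$ of the coordinates keeps the maximum depth low. A few distant points in the other coordinates, which add little to the cost, then give the whole region this depth. One extra point selects the median within the region.

\begin{theorem}\label{thm:tuk-low}
For all $d\ge1$, $k\ge2$ and $\eps\in(0,1]$, we have $\NT(k,d,\eps)\ge e^{-O(d^{3/4}\log2d)}\,k/\eps^d$.
\end{theorem}

\begin{proof}
By copying, we may assume $k=2$. Let $b=\min\{d+1,\lceil16d^{3/4}\rceil\}$ and $d'=d+1-b$, and write $\R^d=\R^{b-1}\times\R^{d'}$. In $\R^{b-1}$ take the simplex with vertices $v_0=0$ and $v_i=e_i/d$, where the $e_i$ are the standard basis vectors. Let $\xi_0,\dots,\xi_{b-1}$ be its barycentric coordinates. Define
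\[
\Omega=\Big\{(x,z):\ \big|\xi_i(x)-\tfrac1b\big|\le\tfrac1{2b^2}\text{ for }1\le i\le b-1,\ \ \|z\|\le1\Big\}.
\]
On $\Omega$, all $b$ barycentric coordinates lie in $(0,2/b]$.

We define a multiset $Y\subset\R^{d'}$. If $d'=0$, it consists of copies of the origin. Otherwise $16d^{3/4}\le b\le d$, which implies $b\ge48$. In this case a fraction $48/b$ of $Y$ is spread evenly over $\{-8,8\}^{d'}$, and the rest is at the origin. In both cases $Y$ is symmetric, its points have norm at most $b/2$, and their average norm is at most $24d^{-1/4}$. Let $D=|Y|$; by repeating all points we can make every multiplicity as large as we wish. Let $Q_0$ be the union of the $b$ \emph{clusters} $\{v_i\}\times Y$.

\emph{Every $p=(x,z)\in\Omega$ has depth at least $D$ in $Q_0$.}
Write a closed halfspace containing $p$ as $\{(w,y):f(w)+\langle u,y\rangle\ge0\}$, with $f$ affine and $\|u\|\in\{0,1\}$. Put $f_i=f(v_i)$, so that
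\[
\textstyle\sum_i\xi_i(x)f_i=f(x)\ge-\|u\|.
\]
If $u=0$, some $f_i$ is nonnegative, and the halfspace contains a whole cluster. So let $\|u\|=1$. If some $f_i\ge b/2$, the halfspace again contains a cluster. If two of the $f_i$ are nonnegative, then by symmetry it contains at least half of each of two clusters.

In the remaining case, the nonnegative terms of the sum contribute at most $1$. Hence $\sum_{f_i<0}\xi_i(x)|f_i|\le2$, and the indices with $f_i<-4$ have total barycentric weight at most $1/2$. So at least $b/4$ indices have $f_i\ge-4$. For uniform $\sigma\in\{-1,1\}^{d'}$ we have $\E\langle u,\sigma\rangle^2=1$ and $\E\langle u,\sigma\rangle^4\le3$. The Paley--Zygmund inequality and symmetry give $\Pr[\langle u,8\sigma\rangle\ge4]\ge\frac12\cdot(\frac34)^2\cdot\frac13=\frac3{32}$. So the halfspace contains at least $\frac b4\cdot\frac{48}b\cdot\frac3{32}D\ge D$ points.

\emph{Every $p=(x,z)\in\Omega$ is the unique Tukey median of $Q_0\cup\{p\}$.}
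Its depth in this set is at least $D+1$. Let $p'=(x',z')\ne p$. If $x'\ne x$, then $\xi_i(x')>\xi_i(x)>0$ for some $i$, and we take the halfspace $\{(w,y):\xi_i(w)\ge\xi_i(x')\}$. If $x'=x$, we take
\[
\{(w,y):\ \xi_1(w)-\xi_1(x)+\eta\langle z'-z,\,y-z'\rangle\ge0\}
\]
with $\eta>0$ sufficiently small. In both cases the halfspace contains $p'$, misses $p$, and meets at most one cluster. So $p'$ has depth at most $D$.

\emph{The uncertain points.}
Choose a finite set $W\subset\Omega$ such that every point of $\Omega$ is within $\eps/d$ of $W$. We may assume that some $q^*\in Q_0$ has multiplicity at least $|W|-1$. Remove $|W|-1$ copies of $q^*$, and turn every remaining point $q$ of $Q_0$ into the uncertain point $\{q,q\}$. For each $p\in W$, add the uncertain point $\{p,q^*\}$. Then $Q_0\cup\{p\}$ is a traversal for every $p\in W$, and
\[
\cost(p,Q_0\cup\{p\})\le\sqrt2/d+1+24d^{-1/4}\le1+26d^{-1/4}.
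\]
So if $T$ is an $\eps$-support, the balls of radius $\eps(1+27d^{-1/4})$ around its points cover $\Omega$.

The set $\Omega$ is the product of a cube of side $1/(db^2)$ and the unit ball of $\R^{d'}$. The unit ball of $\R^d$ lies in the product of a cube of side $2$ and that same ball. Comparing volumes gives
\[
|T|\ge(2db^2)^{-(b-1)}\,e^{-27d^{3/4}}\,\eps^{-d}=e^{-O(d^{3/4}\log2d)}\,\eps^{-d}.\qedhere
\]
\end{proof}

\section{The Size of an $\eps$-Support for the Geometric Median}

A small fraction of distant points has only a small effect on the gradient of the cost, so the construction above does not carry over. In fact, the geometric median has supports whose size does not depend on $d$. Recall that $L=\min\{d,\log k\}$.

\subsection{An Upper Bound}

We begin with a single scale. For $R>0$, let $M_R$ be the set of points $p$ that are a geometric median of some $Q\Subset\cP$ with $\cost(p,Q)\le R$.

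\begin{lemma}\label{lem:maurey}
Let $\delta\in(0,1]$ and $t=\lceil36/\delta^2\rceil$. Then $M_R$ can be covered by $2(8k)^t$ balls of radius $8\delta R$.
\end{lemma}

\begin{proof}
Scale so that $R=1$. Let $p\in M_1$, with traversal $Q$, and put $r_i=\|q_i-p\|$. Since $0$ is a subgradient of the cost at $p$, there are vectors $u_i$ with $\|u_i\|\le1$, $q_i-p=r_iu_i$ and $\sum_iu_i=0$. Let $\bar r_i=\max\{r_i,\delta\}$, let $h$ be the harmonic mean of the $\bar r_i$, and set $w_i=h/\bar r_i$. The $w_i$ have average $1$, and $h\le\frac1n\sum_i\bar r_i\le2$. Moreover,
\begin{equation}\label{eq:bias}
\Big\|\frac1n\sum_iw_i(q_i-p)\Big\|
=\frac hn\Big\|\sum_i\Big(\frac{r_i}{\bar r_i}-1\Big)u_i\Big\|
\le\frac hn\,\big|\{i:r_i<\delta\}\big|
\le\frac hn\sum_i\frac\delta{\bar r_i}=\delta .
\end{equation}

Choose $i$ uniformly at random and put $y=q_i$. Round $w_i$ at random to an integer $a\in\{\lfloor w_i\rfloor,\lceil w_i\rceil\}$ with conditional mean $w_i$. Then $\E a=1$ and $\E[a^2\mid i]\le w_i^2+w_i$. Since $w_i\le2/\delta$ and $w_ir_i\le h$,
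\[
\E a^2\le3/\delta\qquad\text{and}\qquad\E\|a(y-p)\|^2\le h^2+h\,\cost(p,Q)\le6 .
\]
Take $t$ independent copies $(y_j,a_j)$. By Chebyshev's inequality, $|\sum_ja_j-t|>t/2$ has probability at most $12/(\delta t)\le1/3$. Using also~\eqref{eq:bias}, the event $\|\sum_ja_j(y_j-p)\|>2\delta t$ has probability at most $6/(\delta^2t)\le1/6$. So with probability at least $1/2$,
\begin{equation}\label{eq:good}
1\le\sum_ja_j\le2t\qquad\text{and}\qquad\Big\|\frac{\sum_ja_jy_j}{\sum_ja_j}-p\Big\|\le4\delta .
\end{equation}

Now define a random point $Z$ without reference to $p$ or $Q$. Draw $y_1,\dots,y_t$ independently and uniformly from $\Pf$. Independently, draw $(a_1,\dots,a_t)$ uniformly from the nonnegative integer vectors with sum between $1$ and $2t$; there are at most $\binom{3t}t\le8^t$ of these. Let $Z=\sum_ja_jy_j/\sum_ja_j$.

With probability $k^{-t}$, all $y_j$ are among the $n$ elements of $\Pf$ that form $Q$. Given this, they are independent and uniform in $Q$, so with probability at least $1/2$ some vector $(a_j)$ satisfies~\eqref{eq:good}. Hence $\Pr[Z\in B(p,4\delta)]\ge\frac12(8k)^{-t}$ for every $p\in M_1$. It follows that a subset of $M_1$ with pairwise distances greater than $8\delta$ has at most $2(8k)^t$ points. A maximal such subset gives the centers of the cover.
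\end{proof}

\begin{theorem}\label{thm:geo-up}
There is an absolute constant $C$ such that, for all $d\ge1$, $k\ge2$ and $\eps\in(0,1]$,
\[
\NG(k,d,\eps)\le k\Big(1+\frac{CL}{\eps^2d}\Big)^{d/2}.
\]
\end{theorem}

\begin{proof}
If $L=d$, this follows from Theorem~\ref{thm:tuk-up}. So assume $L=\log k<d$, and let $\theta=\max\{\eps,\sqrt{L/d}\}\le1$.

Build the skeleton $S$ with $\beta=1/4$, so that $|S|\le16k$. Consider the at most $(16k)^2$ balls $B(s,\rho)$ with $\rho=9\|s-s'\|$ and $s,s'\in S$. Put each of them into a family $\mathcal F$. For each of them with $\rho>0$, and each $R=2^{-j}\rho/\theta$ with $j=0,1,\dots$ and $R\ge\rho/720$, also add the cover of $M_R$ given by Lemma~\ref{lem:maurey} with $\delta=\theta/16$. There are $O(\log(2/\theta))$ values of $R$ per ball, so $|\mathcal F|\le e^{C_1L/\theta^2}$ for an absolute constant $C_1$.

Every geometric median $p$ of cost $r$ lies in a ball of $\mathcal F$ of radius at most $\theta r$. Indeed, by Lemmas~\ref{lem:anchor} and~\ref{lem:skeleton} it lies in one of the balls $B(s,\rho)$ with $\rho\le720r$. If $\rho\le\theta r$, we are done. Otherwise $\rho/720\le r<\rho/\theta$, so one of the values $R$ satisfies $r\le R\le2r$. Then $p\in M_R$, and the balls covering $M_R$ have radius $\theta R/2\le\theta r$.

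Subdividing these balls gives an $\eps$-support of size at most $|\mathcal F|\,\nu_d(\eps/\theta)$. Put $x=L/(\eps^2d)$. If $x\le1$, then $\theta=\eps$, and the size is at most $e^{C_1xd}\le(1+e^{2C_1}x)^{d/2}$ by convexity of the exponential. If $x>1$, then $\theta=\eps\sqrt x$, and by~\eqref{eq:cover} the size is at most $e^{C_1d}(3\sqrt x)^d=(9e^{2C_1}x)^{d/2}$.
\end{proof}

\subsection{A Lower Bound}

An uncertain point with $k$ locations can pull the median in roughly any direction of a subspace of dimension about $\log k$. We give different uncertain points orthogonal subspaces, and show that the medians fill a cube.

\begin{lemma}\label{lem:cube}
Let $\ell\ge1$ and $d'\ge\max\{\ell,2\}$ be integers. There is an instance in $\R^{d'}$ with at most $3^\ell$ locations per point, and only two if $\ell=1$, for which every $\eps$-support for the geometric median has size at least $\big(\sqrt{\ell/d'}/(60\eps)\big)^{d'}$.
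\end{lemma}

\begin{proof}
Split $\R^{d'}$ into $b=\lceil d'/\ell\rceil\le2d'/\ell$ coordinate subspaces $E_1,\dots,E_b$ of dimensions between $1$ and $\ell$. Let $U_j$ be a maximal set of unit vectors of $E_j$ with pairwise distances greater than $1$. By a volume argument $|U_j|\le3^\ell$, and $|U_j|=2$ if $\ell=1$. Every unit vector of $E_j$ has inner product at least $1/2$ with some member of $U_j$. So the convex hull of $U_j$ contains the ball of radius $1/2$ about the origin of $E_j$. In particular, $\sum_{q\in U_j}z_qq=0$ for some strictly positive numbers $z_q$.

The instance consists of $n/b$ copies of each $U_j$, where $n$ is a large multiple of $b$. Every traversal has cost $1$ at the origin, so every geometric median has cost at most $1$. Let $U=\bigcup_jU_j$, and let $\Omega$ be the axis-parallel cube of side $1/(2b\sqrt\ell)$ centered at the origin. We claim that every $p\in\Omega$ is a limit of unique geometric medians as $n\to\infty$.

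The component $p_j$ of $p$ in $E_j$ has norm at most $1/(4b)$. So $p_j=\sum_{q\in U_j}\alpha_qq$ with $\alpha_q\ge0$ and $\sum_{q\in U_j}\alpha_q=1/(2b)$. Also $3/4\le\|q-p\|\le5/4$ for all $q\in U$. Hence for each $\tau\ge\tau_0=5/(8b)$ there is a unique $t_j\ge0$ such that the numbers $w_q=\alpha_q+t_jz_q$, for $q\in U_j$, satisfy
\[
\sum_{q\in U_j}w_q\|q-p\|=\tau .
\]
The total $\sum_{q\in U}w_q$ is continuous and unbounded in $\tau$. At $\tau_0$ it is at most $\frac43b\tau_0=\frac56$. Choose $\tau>\tau_0$ for which it equals $1$. Then all $w_q$ are positive, and $\sum_qw_q(q-p)=\sum_jp_j-p=0$.

Put $\lambda_q=w_q\|q-p\|/(b\tau)$. These weights are positive and sum to $1/b$ on each $U_j$. The gradient of $F(x)=\sum_q\lambda_q\|x-q\|$ vanishes at $p$. As $U$ is not collinear, $F$ is strictly convex, so $p$ is its only minimizer. By rounding within each $U_j$, we obtain traversals in which the fraction of points at $q$ tends to $\lambda_q$. For large $n$ they use all of $U$, so their medians are unique. These medians lie in the unit ball, on which the cost functions converge uniformly to $F$. So they converge to $p$, as claimed.

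Let $W\subset\Omega$ be a maximal set with pairwise distances at least $3\eps$. The side of $\Omega$ is at least $\sqrt\ell/(4d')$, and the unit ball has volume at most $(5/\sqrt{d'})^{d'}$. So $|W|\ge(\sqrt{\ell/d'}/(60\eps))^{d'}$. Since $W$ is finite, for large $n$ there is a median within $\eps/4$ of each of its points. These medians are more than $2\eps$ apart and have cost at most $1$, so they need distinct support points.
\end{proof}

\begin{theorem}\label{thm:geo-low}
There are absolute constants $c,\eps_0>0$ such that, for all $d\ge1$, $k\ge2$ and $\eps\in(0,\eps_0]$,
\[
\NG(k,d,\eps)\ge k\Big(1+\frac{cL}{\eps^2d}\Big)^{d/2}.
\]
\end{theorem}

\begin{proof}
For $d=1$, the traversals in the proof of Theorem~\ref{thm:tuk-low} consist of $D$ points at $0$, $D$ points at $1$, and one point $p$ between them. So $p$ is also their unique geometric median, and $\NG(k,1,\eps)=\Omega(k/\eps)$. This suffices when $c$ and $\eps_0$ are small.

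Let $d\ge2$ and $\eps\le1/1440$. Put
\[
\ell=\max\{1,\min\{d,\lfloor\log_3k\rfloor\}\},\qquad y=\frac{\ell}{(360\eps)^2},\qquad d'=\min\{d,\lfloor y/4\rfloor\}.
\]
Then $\ell\ge L/4$, $y\ge16\ell$ and $d'\ge\max\{\ell,2\}$. The instance of Lemma~\ref{lem:cube} has at most $\min\{k,3^\ell\}$ locations per point, and embedding it in $\R^d$ does not change its medians. By copying, and since $2\cdot3^\ell\le6^{d'}$,
\[
\NG(k,d,\eps)\ge k\,(y/d')^{d'/2}.
\]
If $d'=d$, then $y/d\ge4$, so $y/d\ge1+y/(8d)$. Otherwise $y/8\le d'\le y/4$, so $(y/d')^{d'/2}\ge e^{y/16}\ge(1+y/(8d))^{d/2}$. In both cases $\NG\ge k(1+y/(8d))^{d/2}$, and $y=\Omega(L/\eps^2)$.
\end{proof}

\begin{corollary}\label{cor:main}
For all $k\ge2$ and $\eps\in(0,1]$, both $\NT(k,d,\eps)$ and $\NG(k,d,\eps)$ are $\Theta_d(k/\eps^d)$. If $d\ge(\log k)/\eps^2$, then $\NG(k,d,\eps)=k^{\Theta(1/\eps^2)}$.
\end{corollary}

\begin{proof}
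Combine Theorems~\ref{thm:fixed}, \ref{thm:tuk-low}, \ref{thm:geo-up} and~\ref{thm:geo-low}. For $\eps>\eps_0$, use $\NG\ge k$ in place of Theorem~\ref{thm:geo-low}. This holds because if all $P_i$ consist of the same $k$ distinct points, each of these is a median of cost $0$.
\end{proof}

\section{Assigning Weights in $\R^1$ in Near-Linear Time}

Let $d=1$, and sort $\Pf$ as $x_1\le\dots\le x_{nk}$, breaking ties in a fixed way. As in~\cite{BPT}, the median of a traversal is now its $h$th element, where $h=\lceil n/2\rceil$, and $w(x_t)$ is the fraction of traversals whose median is the element $x_t$. The weights of a support are sums of these values, and are found by one sweep~\cite{BPT}. We use the model of that paper, in which arithmetic on integers as large as $k^n$ takes constant time. The generating function below follows~\cite{LSD,BPT}. The saving comes from an offline divide and conquer that keeps only a few of its coefficients.

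\begin{theorem}\label{thm:weights}
All weights $w(x_t)$ can be computed exactly in $O(nk(\log k+\log^3n\log\log n))$ time.
\end{theorem}

\begin{proof}
For $0\le t\le nk$, let $l_i(t)$ be the number of locations of $P_i$ among $x_1,\dots,x_t$, and put $f_{i,t}(z)=l_i(t)z+k-l_i(t)$. Let $c_t$ be the coefficient of $z^{h-1}$ in the power series $(1-z)^{-1}\prod_if_{i,t}(z)$. It counts the traversals with fewer than $h$ elements among $x_1,\dots,x_t$. So $w(x_t)=(c_{t-1}-c_t)/k^n$. As $0\le c_t\le k^n$, we may compute modulo $k^n+1$. Polynomials of degree $s$ over any ring can be multiplied in $M(s)=O(s\log s\log\log s)$ operations~\cite{CaK}. Hence $s$ linear factors can be multiplied in $O(M(s)\log s)$ operations.

For an interval $I$ of values of $t$, call $i$ \emph{quiet} on $I$ if $f_{i,t}$ is the same for all $t\in I$. Let $G_I$ be $(1-z)^{-1}$ times the product of the quiet factors. The \emph{window} of $I$ is the list of coefficients of $z^{h-|I|},\dots,z^{h-1}$ in $G_I$, where negative powers have coefficient zero. The window of $\{t\}$ is $c_t$.

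Let $J$ be either half of $I$. Each step from $t-1$ to $t$ changes one factor, so at most $|I|-|J|$ indices are quiet on $J$ but not on $I$. If each location stores its rank in its own $P_i$, a scan of $I$ finds these indices and their factors. Thus $G_J$ is $G_I$ times a polynomial of degree at most $|I|-|J|$. The window of $J$ is therefore determined by this polynomial and the window of $I$, and it can be computed in $O(M(|I|)\log|I|)$ time. By recursion, the window of $I$ yields all $c_t$ with $t\in I$ in $O(M(|I|)\log^2|I|)$ time.

Split $\{0,\dots,nk\}$ into $k+1$ intervals of at most $n$ values. The window of each can be computed directly in $O(M(n)\log n)$ time. Including the sorting, the total is $O(nk\log(nk)+kM(n)\log^2n)$.
\end{proof}

\section{Conclusion}

In every fixed dimension, the optimal $\eps$-support for either median has size $\Theta_d(k/\eps^d)$. As the dimension grows, the Tukey median continues to need $k\eps^{-d}e^{\pm o(d)}$ points, while the size for the geometric median levels off at $k^{\Theta(1/\eps^2)}$. We have not determined the subexponential factor in the first bound or the constant in the exponent of the second. Our results for growing $d$ concern size only, and our lower bounds take $n$ large in terms of $k$, $d$ and $\eps$.

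\end{document}
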